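# Sharp Redundancy Bounds for Rank and Select Indexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A succinct index answers rank and select queries on a read-only bit vector of length $m$ with $n$ 1s by probing $t$ places of the vector. Golynski, Orlandi, Raman and Rao determined the optimal index size up to a constant factor. We determine the leading constant. Let $\lambda=nt/m$. With bit probes, rank needs $(\frac14+o(1))\frac mt\lg\lambda$ bits as $\lambda\to\infty$, up to an additive $O(\lg m)$. This is half the space needed to store the necessary block counts directly. As $\lambda\to0$ it needs $\lg\binom mn-n\lg(2t+1)+O(\lambda n+1)$ bits. We also find the constant for rank when a probe returns a word of any width. The constant $\frac14$ is optimal for both select operations on almost all vectors, and for $\mathsf{select}_0$ on all vectors when $n=o(m)$. For the full set of operations in the worst case, we show that the constant lies between $\frac14$ and $\frac38$.

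## 1 Introduction

Let $S[1..m]$ be a bit vector whose *weight*, the number of its 1s, is $n$, where $1\le n\le m/2$. For $b\in\{0,1\}$ we study the following queries:

- $\mathsf{rank}_b(i)$ asks how many of $S[1],\dots,S[i]$ are equal to $b$.
- $\mathsf{select}_b(i)$ asks where the $i$-th copy of $b$ is located.

Each of the two rank queries determines the other, and we write $\mathsf{rank}$ for $\mathsf{rank}_1$. A structure that answers all these queries is a *fully indexable dictionary (FID)* [17].

We work in the *succinct index*, or *systematic*, model [1, 6]. The vector is kept unchanged, and preprocessing produces an additional string, the *index*, whose length is the *redundancy*. A query consults the index and makes a limited number of probes to $S$. We ask for the least redundancy that a given number of probes allows.

### 1.1 Motivation

Rank and select indexes underlie most succinct representations of trees and texts, and much engineering effort goes into reducing their size by constant factors (see e.g. [10]). The usual design stores the rank at regularly spaced positions and scans from the nearest one. Bounds with unspecified constants cannot tell whether this design is optimal. We show that it is optimal for rank on very sparse vectors, and when a query reads a constant number of words. When a query may probe many individual bits, it wastes a factor of two.

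### 1.2 Results - Old and New

We first fix the model. The vector is divided into *cells* of $w$ bits, where $w$ divides $m$. A query may read the index for free and may adaptively probe at most $t$ cells, $1\le t\le m/w$. The parameters $m,n,t,w$ are known. The case $w=1$ is the *bit-probe* model, in which the lower bounds of [9] are proved. The upper bounds of [9] use $w=\lceil\lg m\rceil$. We put

$$N=\frac m{tw},\qquad \lambda=\frac nN=\frac{ntw}m,\qquad \mathcal E=N\lg\lg\lambda+\lg m .$$

Thus $\lambda$ is the average weight of $t$ consecutive cells. The error term $\mathcal E$ is used only for $\lambda\ge4$.

Following work of Gál and Miltersen [6] and Miltersen [12], Golynski [8] proved that dense vectors need redundancy $\Omega(\frac mt\lg t)$ with $t$ bit probes. Golynski, Orlandi, Raman and Rao [9] made this sensitive to the density. They showed that the redundancy of $\mathsf{rank}$ and $\mathsf{select}_1$ is $\Theta(N\lg\lambda)$, $\Theta(n)$ or $\Theta(n\lg\frac1\lambda)$, according as $\lambda$ is large, constant or small. For small $\lambda$, their lower bound for $\mathsf{select}_1$ already has the right leading constant, while their argument for $\mathsf{rank}$ loses a factor of two. They give no lower bound for $\mathsf{select}_0$. We know of no earlier result that determines the constant for large $\lambda$. The trade-offs of [11, 15] concern a different model, in which $S$ may be re-encoded.

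Our main result is that, for every cell width and every $\lambda\ge4$, the optimal redundancy of $\mathsf{rank}$ is

$$\frac N4\,\lg\bigl(\lambda\cdot\min\{\lambda,w\}\bigr)\ \pm\ O(\mathcal E). \tag{1}$$

The error is of lower order whenever $\lambda\to\infty$ and $tw=O(m/\lg m)$. The lower bound holds even for randomized queries that succeed with probability only $1/\lg\lambda$. For $w=O(\lg m)$ the matching index answers queries in $O(t)$ time. It does not need $m/n$ or $t$ to be polylogarithmic, as the index of [9] does.

For example, take $n=m/2$ and a constant $t$. With $t$ probes of $\lg m$-bit words, (1) gives $(1+o(1))\frac{m\lg\lg m}{2t\lg m}$. If the same number of bits may be probed individually, the optimum is half of this. Table 1 lists our results for bit probes.

| Range | Operations | Old [9] | New |
|---|---|---|---|
| $\lambda\to\infty$ | $\mathsf{rank}$ | $\Theta(N\lg\lambda)$ | $(\frac14+o(1))N\lg\lambda$ |
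| | $\mathsf{select}_0$, if $n=o(m)$ | $O(N\lg\lambda)$ | $(\frac14+o(1))N\lg\lambda$ |
| | FID, almost all vectors | $\Theta(N\lg\lambda)$ | $(\frac14+o(1))N\lg\lambda$ |
| | FID, worst case | $\Theta(N\lg\lambda)$ | constant between $\frac14$ and $\frac38$ |
| $\lambda\to0$ | $\mathsf{rank}$ | $\Theta(n\lg\frac1\lambda)$ | $\lg\binom mn-n\lg(2t+1)+O(\lambda n+1)$ |
| | $\mathsf{select}_0$ | $O(n\lg\frac1\lambda)$ | $n\lg\frac1\lambda+O(n)$ |

**Table 1.** Optimal redundancy with $t$ bit probes. For $\lambda\to\infty$, additive terms $O(\lg m)$ are omitted.

Section 2 gives the upper bounds. A query spends a small fraction of its probes on a sample of $S$, and the index stores only the errors of the resulting estimates. The idea of combining a sample with stored low-order digits to recover one Hamming weight appears as an example in Garg et al. [7].

Section 3 gives the lower bounds. The proofs in [8, 9] simulate a fixed batch of queries and count the blocks that remain largely unread. That count guarantees at most $N/4$ blocks, whereas (1) requires $N/2$. We instead expand the success probability in characters and simulate a different subset of the queries for each character. The counting step is adapted from the work of Pudlák and Vavřín [16] on the rigidity of the triangular matrix; see [13] for the connection between rigidity and *linear* indexes. The character expansion lets us apply it to arbitrary indexes and adaptive probes.

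## 2 Upper Bounds

Whenever $\lambda\ge4$ we write $K=\lceil\lg\lambda\rceil$, so that $K=O(\lg m)$ and $\mathcal E=\Theta(N\lg K+\lg m)$. In proving bounds with error $O(\mathcal E)$, here and in Section 3, we may assume that $\lambda$ exceeds a large absolute constant. For smaller $\lambda$ the main terms are $O(N)$, and storing the rank after every $t$-th cell gives a FID of $O(N+\lg m)$ bits.

Running times refer to a RAM with $\Theta(\lg m)$-bit words. Lookup tables that do not depend on $S$ are not counted.

### 2.1 Codes and samples

We use two standard encodings.

**Lemma 1.** *(a) A nondecreasing sequence of $B$ integers in $[0,U]$, with $B,U\le m^{O(1)}$, can be stored in $B\lg(1+U/B)+O(B+\lg m)$ bits, with constant-time access to each term.*

*(b) Any $B$ integers whose average absolute value is at most $D$ can be written as self-delimiting codewords of total length $B\,(\lg(2+D)+2\lg\lg(4+D)+O(1))$.*

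*Proof.* Part (a) is the Elias–Fano representation [4] with Clark's select structure [2]. For (b), use a sign bit and the $\delta$-code of Elias [5]. The stated length bound holds for each integer with $D$ replaced by its absolute value. It is concave and increasing in that value, so Jensen's inequality applies. □

Let $g$ be the least power of two with $g\ge8K^2$. Split the cells into groups of $g$ consecutive cells, completing the last group with empty cells. Choose one cell uniformly from each group, with the choices pairwise independent, and call the chosen set $\Gamma$ the *sample*. A seed of $O(\lg m)$ bits describes $\Gamma$, and the choice in any group can be computed in constant time [3].

For a set $A$ of cells, let $c_b(A)$ be the number of copies of $b$ in $A$, and put $\hat c_b(A)=g\,c_b(A\cap\Gamma)$.

**Lemma 2.** *For every $S$, $A$ and $b$, we have $\mathbb E\,|c_b(A)-\hat c_b(A)|\le\sqrt{g\,w\,c_b(A)}$.*

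*Proof.* The estimate is unbiased. Suppose that the cells of $A$ in one group contain $a_1,a_2,\dots$ copies of $b$. The contribution of this group has second moment $g\sum a_j^2\le gw\sum a_j$. The variances add by pairwise independence, so $\hat c_b(A)$ has variance at most $gw\,c_b(A)$. □

The indexes below store one suitable seed. Their queries are deterministic and always correct.

### 2.2 A succinct index for rank

**Lemma 3.** *For $\lambda\ge4$ there is an index for $\mathsf{rank}$ with $\frac N4\lg(\lambda\min\{\lambda,w\})+O(\mathcal E)$ bits. If $w=O(\lg m)$, its queries take $O(t)$ time.*

*Proof.* Consider first the folklore index. It divides $S$ into blocks of $2t$ cells, stores the ranks at block boundaries by Lemma 1(a), and scans from the nearer end of a block. Its size is $\frac N2\lg\lambda+O(N+\lg m)$. This suffices if $w\ge\lambda$. It also suffices if $t<4K$, because then $w\ge2\lambda/t>\lambda/(2K)$.

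Assume therefore that $w<\lambda$ and $t\ge4K$, and let $s=\lfloor t/K\rfloor$. Use blocks of $2(t-s)$ cells. Their number $B$ satisfies

$$N/2\ \le\ B\ \le\ (1+O(1/K))\,N/2+O(1). \tag{2}$$

Group the blocks into *superblocks* of $K$ blocks each. A superblock contains at most $2tK/g+2\le s$ sampled cells. The index consists of:

- the seed of $\Gamma$;
- the *correction* $c_1(A)-\hat c_1(A)$ of every block $A$, coded by Lemma 1(b);
- the rank at the start of every superblock, and a pointer to its first codeword, both stored by Lemma 1(a).

By Lemma 2 and the Cauchy–Schwarz inequality, the expected sum of the absolute corrections is at most

$$\sqrt{gwnB}\le B\sqrt{2gw\lambda}.$$

Fix a sample that meets this bound. The corrections then occupy $B(\frac12\lg(\lambda w)+O(\lg K))$ bits, which by (2) is $\frac N4\lg(\lambda w)+O(\mathcal E)$. The two sequences for the superblocks have $\lceil B/K\rceil$ terms and cost $O(K)$ bits per term. Together with the seed they take $O(N+\lg m)$ bits.

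A query reads the sampled cells of its superblock and adds the corrections to the estimates. This gives the exact rank at every block boundary of the superblock. It then scans from the nearer end of its own block, for a total of at most $s+(t-s)$ probes. It handles $O(t)$ cells and $K\le t$ codewords, each in constant time. □

### 2.3 A succinct index for select

A select query does not know in advance which end of its block is nearer. It must decide before scanning, since it cannot afford a wrong start.

In this subsection $w=1$, so $t\ge2\lambda$. Put $s=\lfloor t/K\rfloor$, $h=K-2$ and $\Delta=\lceil\sqrt\lambda\rceil$. Divide $S$ into *miniblocks* of $s$ bits and into blocks of $2h$ miniblocks. We allow $S$ to be padded with $as$ zeros on the left, for an *offset* $0\le a<2h$, and with zeros on the right to complete the last block. The padding needs no probes and shifts the queries by known amounts.

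Call a miniblock *$b$-light* if it contains fewer than $\Delta$ copies of $b$. Call a block *$b$-bad* if both miniblocks adjacent to its midpoint are $b$-light. Since $s\ge2\Delta$, no block is both 0-bad and 1-bad. Let $\beta_b$ be the number of $b$-bad blocks.

**Lemma 4.** *There is an index for $\mathsf{rank}$ and $\mathsf{select}_b$ with $\frac14(N+\beta_b)\lg\lambda+O(\mathcal E)$ bits, and a FID with $\frac14(N+\beta_0+\beta_1)\lg\lambda+O(\mathcal E)$ bits.*

*Proof.* The number $B$ of blocks satisfies (2). Store the offset, the seed, the block corrections and the superblock ranks, as in Lemma 3. A query finds its superblock without probes, and with $s$ probes it learns the counts of all blocks in that superblock. Rank queries finish as before. It remains to find the $i$-th copy of $b$ in a known block $A$ using $(h+1)s\le t-s$ further probes.

Let $Z^-$ and $Z^+$ be the maximal runs of $b$-light miniblocks of $A$ that end and start, respectively, at its midpoint. Either may be empty. We store their lengths in $O(\lg K)$ bits. Assume that $|Z^+|\le|Z^-|$. The other case is the mirror image, since $c_b(A)$ is known.

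Let $J$ be the miniblock that follows $Z^+$, and let $F$ be the part of $A$ before $J$. We encode a threshold $\tau$ with

$$c_b(F)\le\tau\le c_b(F\cup J).$$

If $Z^+$ reaches the end of $A$, take $J=\emptyset$, $F=A$ and $\tau=c_b(A)$. Otherwise $J$ contains at least $\Delta$ copies of $b$. Let $y=\hat c_1(F)$ if $b=1$, and $y=|F|-\hat c_1(F)$ if $b=0$. We store $z=\lceil(c_b(F)-y)/\Delta\rceil$ and use $\tau=y+z\Delta$. If $A$ is $b$-bad, we also store the correction $c_b(Z^-)-\hat c_b(Z^-)$. The sampled bits needed to decode these values have already been read.

The query proceeds as follows.

(a) If $i>\tau$, the answer lies after $F$, hence in the right half of $A$. Scan from the right end, using at most $hs$ probes.

(b) If $i\le\tau$ and $Z^+$ is empty, scan $F\cup J$ from the left, using at most $(h+1)s$ probes.

(c) Otherwise $A$ is $b$-bad, so $c_b(Z^-)$ is known. Scan the part of $A$ before $Z^-$. If the answer is not there, $c_b(Z^-)$ tells whether it lies in $Z^-$ or in $Z^+\cup J$. Scan the appropriate one. The number of probes is at most
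$$hs-|Z^-|+\max\{|Z^-|,\ |Z^+|+s\}\le(h+1)s.$$

We now bound the space. The sets $F$ and $Z^\pm$ do not depend on $\Gamma$. By Lemma 2, the expected sum of the numbers $|z|$ is at most $B+\sqrt{gnB}/\Delta=O(BK)$. The correction for a light run has expected absolute value at most $\sqrt{gK\Delta}=O(K^{3/2}\lambda^{1/4})$.

Counting the block corrections and both values of $b$, there are five sums to control. By Markov's inequality, some sample keeps each of them within six times the bound on its expectation. By Lemma 1(b), the thresholds then take $O(B\lg K)$ bits, and each bad block costs $\frac14\lg\lambda+O(\lg K)$ bits. The block corrections take $\frac N4\lg\lambda+O(\mathcal E)$ bits, as before. □

**Lemma 5.** *(a) For every vector, $\beta_0+\beta_1\le B$.*

*(b) For every vector, some offset gives $\beta_0=O(Nn/m)$.*

*(c) With offset 0, all but a fraction $O(K^2/\lambda)$ of the vectors of weight $n$ have $\beta_0+\beta_1\le B/K+1$.*

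*Proof.* Part (a) was noted above. For (b), a 0-light miniblock contains more than $s/2$ 1s, so there are at most $2n/s$ such miniblocks. Each of them immediately follows a block midpoint for exactly one of the $2h$ offsets. Hence some offset gives $\beta_0\le n/(hs)=O(Nn/m)$.

For (c), choose the vector uniformly. In a miniblock without padding, the number of copies of $b$ is hypergeometric, with mean $\mu\ge\lambda/(2K)\ge2\Delta$ and variance at most $\mu$. By Chebyshev's inequality, the miniblock is $b$-light with probability $O(K/\lambda)$. Apply Markov's inequality to the number of bad blocks other than the last one. □

### 2.4 A succinct index for very sparse vectors

For small $\lambda$ the folklore index is already optimal, and we only need its exact size.

**Lemma 6.** *For $1\le L\le3tw$, the weights of the consecutive blocks of $L$ bits can be stored in $\lg\binom mn-n\lg L+O(\lambda n+1)$ bits.*

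*Proof.* With $B=\lceil m/L\rceil$, there are at most $\binom{n+B-1}n$ sequences of weights. Using $nL/m\le3\lambda$ and $n/m\le\min\{\lambda,\frac12\}$, we get

$$\binom{n+B-1}{n}L^n\Big/\binom mn=\prod_{j=0}^{n-1}\frac{(B+j)L}{m-j}\le\Bigl(\frac{1+nL/m}{1-n/m}\Bigr)^n=2^{O(\lambda n)}.\qquad\square$$

With $L=tw$, any query can scan its whole block. For rank we scan from the nearer end, which allows $L=2tw$, and $L=2t+1$ when $w=1$. Together with Lemmas 3–5 and (2), this proves the following.

**Theorem 1.** *There are deterministic indexes of the following sizes that make at most $t$ probes per query.*

*(i) For $\lambda\ge4$, an index for $\mathsf{rank}$ with $\frac N4\lg(\lambda\min\{\lambda,w\})+O(\mathcal E)$ bits. Its query time is $O(t)$ if $w=O(\lg m)$.*

*(ii) For $\lambda\ge4$ and $w=1$, a FID that has at most $\frac{3N}8\lg\lambda+O(\mathcal E)$ bits for every vector, and at most $\frac N4\lg\lambda+O(\mathcal E)$ bits for all but a fraction $O(\lg^2\lambda/\lambda)$ of the vectors. Also, an index for $\mathsf{select}_0$ with $(\frac14+O(\frac nm))N\lg\lambda+O(\mathcal E)$ bits for every vector.*

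*(iii) An index with $\lg\binom mn-n\lg L+O(\lambda n+1)$ bits, where $L=tw$ for a FID, $L=2tw$ for $\mathsf{rank}$, and $L=2t+1$ for $\mathsf{rank}$ when $w=1$.*

## 3 Sharp density-sensitive lower bounds

This section proves the matching bounds.

**Theorem 2.** *Consider an index of $r$ bits for vectors of length $m$ and weight $n$ that makes at most $t$ probes per query.*

*(i) If $\lambda\ge4$ and the index supports $\mathsf{rank}$, then*
$$r\ge\frac N4\lg(\lambda\min\{\lambda,w\})-O(\mathcal E).$$
*This holds even if queries use private random coins and each query, on each vector, is correct with probability only $1/\lg\lambda$.*

*(ii) If $\lambda\ge4$, $w=1$, and the index supports any one of $\mathsf{rank}$, $\mathsf{select}_0$ and $\mathsf{select}_1$ on at least half of the vectors, then*
$$r\ge\frac N4\lg\lambda-O(\mathcal E).$$

*(iii) For all parameters, if the index supports any one of $\mathsf{rank}$, $\mathsf{select}_0$ and $\mathsf{select}_1$, then*
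$$r\ge\lg\binom mn-n\lg(2tw+1).$$

Once the index and any coins are fixed, each query is a decision tree that probes cells. We may assume that on *every* bit vector this tree makes at most $t$ probes and outputs an integer, which for select lies in $[1,m]$. For (i) and (ii), we bound the probability that fixed trees answer a batch of rank queries correctly on a random vector. We then sum over the $2^r$ indexes, as is usual for decision trees with help bits [14].

It suffices to consider the answers modulo an integer $Q\ge2$. Let $\omega=\exp(2\pi\sqrt{-1}/Q)$. For $0\le\eta\le1$, call an integer random variable $X$ *$\eta$-spread* if $|\mathbb E\,\omega^{kX}|\le\eta$ for all $k\not\equiv0\pmod Q$. Adding a constant to $X$ preserves this property.

**Lemma 7.** *Let $S$ be a random vector with independent cells. Let $G\ge1$ be an integer, let $\gamma=\lfloor m/(Gw)\rfloor$, and let $T_1,\dots,T_\gamma$ be decision trees of depth at most $d$. Suppose that one of the following holds.*

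*(a) The weight of every cell is $\eta$-spread, $q_j=jGw$, and $\kappa=G/2-d>0$.*

*(b) Every cell consists of a left part and a right part, which are independent and have $\eta$-spread weights; $q_j$ is the last position of the left part of cell $jG$; and $\kappa=(G+1)/2-d>0$.*

*Then*
$$\Pr\bigl[\,T_j(S)\equiv\mathsf{rank}(q_j)\pmod Q\ \text{ for all }j\,\bigr]\le(1/Q+\eta^\kappa)^\gamma .$$

*Proof.* By orthogonality of characters, the probability equals

$$Q^{-\gamma}\sum_{\theta\in\mathbb Z_Q^\gamma}\mathbb E\ \omega^{\sum_j\theta_j(\mathsf{rank}(q_j)-T_j(S))}. \tag{3}$$

Fix $\theta$ with $k\ge1$ nonzero coordinates. Put $\Theta_j=\theta_j+\dots+\theta_\gamma\in\mathbb Z_Q$, $\Theta_{\gamma+1}=0$ and $q_0=0$. In the linear form $\sum_j\theta_j\mathsf{rank}(q_j)$, a bit in $(q_{j-1},q_j]$ has coefficient $\Theta_j$, and a bit after $q_\gamma$ has coefficient 0. Call a cell *active* if it contains a position with a nonzero coefficient.

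If $\theta_j\ne0$, then $\Theta_j$ and $\Theta_{j+1}$ are not both zero. Each $\Theta_j$ occurs in at most two such pairs, so at least $k/2$ of $\Theta_1,\dots,\Theta_\gamma$ are nonzero. In case (a) this gives at least $kG/2$ active cells.

In case (b), each nonzero $\Theta_j$ makes the $G-1$ cells strictly between cells $(j-1)G$ and $jG$ active. In addition, each nonzero $\theta_j$ makes cell $jG$ active. This gives at least $k(G-1)/2+k$ active cells. In both cases, then, at least $k(d+\kappa)$ cells are active.

Run only the $k$ trees with $\theta_j\ne0$, and condition on their transcripts. This fixes their outputs and the contents of at most $kd$ cells. The other cells remain independent and keep their distributions. The conditional expectation therefore factors over these cells, and each active one contributes a factor of modulus at most $\eta$. At least $k\kappa$ active cells are unprobed, so the term of $\theta$ in (3) has modulus at most $\eta^{k\kappa}$.

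The term of $\theta=0$ is 1. Hence (3) is at most

$$Q^{-\gamma}\bigl(1+(Q-1)\eta^\kappa\bigr)^\gamma\le(1/Q+\eta^\kappa)^\gamma.\qquad\square$$

**Lemma 8.** *Let $u=2^a$ with $2\le u\le Q$, and let $0<p\le\frac12$. Let $X=\sum_{j=0}^{a-1}2^j\xi_j$, where the $\xi_j$ are independent bits, each equal to 1 with probability $p$. Then $X$ is $\eta$-spread for $\eta=\exp(-pu^2/(4Q^2))$.*

*Proof.* Write $\|y\|$ for the distance from $y$ to the nearest integer, and let $k\not\equiv0\pmod Q$. We have $\|k/Q\|\ge1/Q$, and $\|2y\|=2\|y\|$ whenever $\|y\|\le\frac14$. So some $j<a$ satisfies

$$\|2^jk/Q\|\ge\min\Bigl\{\frac14,\frac u{2Q}\Bigr\}\ge\frac u{4Q}.$$

For this $j$, the inequality $|\sin\pi y|\ge2\|y\|$ gives

$$\bigl|\mathbb E\,\omega^{k2^j\xi_j}\bigr|^2=1-4p(1-p)\sin^2(\pi2^jk/Q)\le1-\frac{pu^2}{2Q^2}.$$

The other factors of $\mathbb E\,\omega^{kX}$ have modulus at most 1. □

We can now construct the hard distribution. Let $\ell=\lceil t/K\rceil$.

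**Lemma 9.** *For all sufficiently large $\lambda$ there are a random vector $S$, a modulus $2\le Q\le\lambda$, and positions $q_1,\dots,q_\gamma$ with $\gamma\le N/2$, such that:*

*(a) $S$ has weight $n$ with probability at least $1/(4n+2)$;*

*(b) $\gamma\lg(Q/2)\ge\frac N4\lg(\lambda\min\{\lambda,w\})-O(\mathcal E)$;*

*(c) any trees $T_1,\dots,T_\gamma$ of depth at most $t$ satisfy $T_j(S)\equiv\mathsf{rank}(q_j)\pmod Q$ for all $j$ with probability at most $(2/Q)^\gamma$.*

*If $w=1$, then (c) also holds for depth $t+\ell$, every $q_j$ exceeds $\ell$, and $S$ is uniform conditional on having weight $n$.*

*Proof.* Let $\nu=\lambda/t=nw/m$ be the average weight of a cell. Note that $\nu\le w/2$.

*Case 1: $t\ge16K^2$.* This case includes $w=1$, where $t\ge2\lambda$.

If $w=1$, put $u=2$ and $p=\nu$. If $w\ge2$, let $u$ be the largest power of two not exceeding $\min\{w/2+1,\ \lambda/(16K^2)\}$, and put $p=\min\{\frac12,\nu/(2u)\}$. In the latter case $u>\nu/2$, because $\nu$ is at most both terms of the minimum defining $u$. In both cases,

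$$2\le u\le\frac\lambda{16K^2},\qquad pu\ge\frac\nu4,\qquad \lg u\ge\lg\min\{\lambda,w\}-O(\lg K).$$

Independently for each cell, draw $X$ as in Lemma 8 and fill the first $u-1$ positions of the cell with $1^X0^{u-1-X}$.

If $w=1$, the total weight is binomial with mean and mode $n$. It is at most $2n$ with probability at least $\frac12$, which gives (a).

If $w\ge2$, the total weight so far has mean at most $n/2$. By Markov's inequality it takes some value $n'\le n$ with probability at least $1/(2n+2)$. At least $m/2\ge n$ positions are still unused. Set a fixed set of $n-n'$ of them to 1 and the rest to 0. This gives (a).

Put $Q=\lfloor\sqrt{\lambda u}/(4K)\rfloor$, so that $u\le Q\le\lambda$. Apply Lemma 7(a) with $G=2t+4\ell$ and $d=t+\ell$, so that $\kappa=\ell$. By Lemma 8,

$$\eta^\kappa\le\exp\Bigl(-\frac tK\cdot\frac{\nu u}{16Q^2}\Bigr)=\exp\Bigl(-\frac{\lambda u}{16KQ^2}\Bigr)\le\exp(-K)\le\frac1Q .$$

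This proves (c), for depth $t+\ell$.

*Case 2: $t<16K^2$.* Now $\nu>\lambda/(16K^2)$ is large, and $w\ge2\nu$. Put $Q=\lfloor\nu/4\rfloor$. Split each cell into parts of $\lfloor w/2\rfloor$ and $\lceil w/2\rceil$ bits. Independently for each part, fill its first $Q-1$ positions with $1^X0^{Q-1-X}$, where $X$ is uniform on $\{0,\dots,Q-1\}$.

The total weight so far is at most $n/2$, and at least $m/2$ positions are unused. We obtain (a) by fixing these positions as in Case 1. The weight of each part is 0-spread, so Lemma 7(b) with $G=2t$, $d=t$ and $\kappa=\frac12$ gives (c).

In both cases we have

$$\frac N2\Bigl(1-\frac3K\Bigr)-1\le\gamma\le\frac N2,\qquad \frac12\lg(\lambda\min\{\lambda,w\})-O(\lg K)\le\lg Q\le K .$$

These inequalities give (b). □

### 3.1 Rank index

*Proof of Theorem 2(i).* Draw $S$ as in Lemma 9 and run the queries $\mathsf{rank}(q_1),\dots,\mathsf{rank}(q_\gamma)$ with independent coins. If $S$ has weight $n$ and its own index is used, all the answers are correct with probability at least $K^{-\gamma}$. For any one fixed index, Lemma 9(c), averaged over the coins, bounds the probability that all answers are correct by $(2/Q)^\gamma$. Summing over the indexes gives

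$$\frac{K^{-\gamma}}{4n+2}\le2^r(2/Q)^\gamma .$$

Since $\gamma\lg K+\lg(4n+2)=O(\mathcal E)$, the claim follows from Lemma 9(b). □

### 3.2 Select index

*Proof of Theorem 2(ii).* For $\mathsf{rank}$, the preceding argument applies with $\frac12$ in place of $K^{-\gamma}$. For $\mathsf{select}_b$, we enlarge the index by $O(\mathcal E)$ bits so that it answers the rank queries of Lemma 9.

Let $n_b\ge n$ be the number of copies of $b$ in $S$. Put $\mu=\ell n_b/m\ge\lambda/K$ and $D=\lfloor\mu/2\rfloor$. Call $j$ *good* if the interval $(q_j-\ell,q_j]$ contains at least $D$ copies of $b$.

For a uniform vector of weight $n$, Chebyshev's inequality shows that a given $j$ fails to be good with probability at most $4/\mu\le4K/\lambda$. By Markov's inequality, the fraction of vectors with more than $\gamma/K$ such failures is at most $4K^2/\lambda\le\frac14$. So for at least a quarter of the vectors, the index works and there are at most $\gamma/K$ failures. For these vectors we append:

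- one bit for each $j$, saying whether it is good;
- the residue $\mathsf{rank}(q_j)\bmod Q$ for each $j$ that is not good, which takes at most $\gamma$ bits in total;
- the nondecreasing sequence $\lfloor\mathsf{rank}_b(q_j)/D\rfloor$, $1\le j\le\gamma$.

The terms of the last sequence are at most $n_b/D\le4NK$, so by Lemma 1(a) it takes $O(N\lg K+\lg m)$ bits.

Suppose that $j$ is good, and let $i=D\lfloor\mathsf{rank}_b(q_j)/D\rfloor$. Then

$$\mathsf{rank}_b(q_j-\ell)\le\mathsf{rank}_b(q_j)-D<i\le\mathsf{rank}_b(q_j).$$

Hence $\mathsf{select}_b(i)$ lies in $(q_j-\ell,q_j]$. Running this query and then scanning up to $q_j$ determines $\mathsf{rank}(q_j)$ with at most $t+\ell$ probes. If $j$ is not good, the required residue is stored. Lemma 9 now gives

$$\frac1{4(4n+2)}\le2^{\,r+O(\mathcal E)}(2/Q)^\gamma,$$

and the claim follows from Lemma 9(b). □

### 3.3 Very sparse vectors

*Proof of Theorem 2(iii).* Identify a vector with the set of positions of its 1s. Fix one value of the index, and let $\mathcal C$ be the family of vectors that receive it. It suffices to prove that $|\mathcal C|\le(2tw+1)^n$. We use a bounded search tree, as in the counting of minimal hitting sets.

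*Claim.* For every $A\subseteq[1,m]$ with $|A|<n$, there is a set $P$ of at most $2tw+1$ positions outside $A$ that meets every $S\in\mathcal C$ containing $A$.

Given the claim, every member of $\mathcal C$ that contains $A$ also contains $A\cup\{x\}$ for some $x\in P$. By induction on $n-|A|$, at most $(2tw+1)^{n-|A|}$ members contain $A$. Taking $A=\emptyset$ gives the bound.

To prove the claim, run the tree of each query $i$ on the vector $A$. Let $f(i)$ be its output, and let $P_i$ be the set of positions outside $A$ in the cells that it probes. Then $|P_i|\le tw$. If $S\in\mathcal C$ contains $A$ and misses $P_i$, the tree follows the same path on $S$, so $f(i)$ is the correct answer for $S$. We treat the three operations in turn.

*The case of $\mathsf{rank}$.* Set $f(0)=0$ and $f(m)=n$, with $P_0=P_m=\emptyset$. The differences $f(i)-f(i-1)$ sum to $n>|A|$, so one of them exceeds the $i$-th bit of $A$. If $S$ misses $P_{i-1}\cup P_i$, this difference equals $S[i]$, and therefore $i\in S\setminus A$. Take $P=(P_{i-1}\cup P_i\cup\{i\})\setminus A$.

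*The case of $\mathsf{select}_1$.* If some $f(i)$ lies outside $A$, take $P=P_i\cup\{f(i)\}$. Otherwise $f(i)=f(j)$ for some $i\ne j$. These two answers cannot both be correct, so we take $P=P_i\cup P_j$.

*The case of $\mathsf{select}_0$.* Set $f(0)=0$ and $f(m-n+1)=m+1$, with empty probe sets. If $f(i)\le f(i-1)$ for some $i$, take $P=P_{i-1}\cup P_i$. Otherwise $f$ is strictly increasing and omits exactly $n$ positions of $[1,m]$. One of these positions, say $x$, lies outside $A$, and $f(i-1)<x<f(i)$ for some $i$. If both of these answers are correct, then $x\in S$. Take $P=P_{i-1}\cup P_i\cup\{x\}$. □

Since $\lg\binom mn=n\lg\frac mn+O(n)$, Theorems 1(iii) and 2(iii) show that each of the three operations has redundancy $n\lg\frac1\lambda+O(n)$ when $\lambda\le1$. For rank with bit probes, the two bounds differ by only $O(\lambda n+1)$.

## 4 Conclusions

We have found the leading constant in the redundancy of rank, for every cell width, both as $\lambda\to0$ and as $\lambda\to\infty$. With bit probes, the dense constant $\frac14$ is also optimal for a complete FID on almost all vectors, and for $\mathsf{select}_0$ on all vectors when $n=o(m)$.

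Two questions about the leading constant in the bit-probe model remain open. First, for $\lambda\to\infty$ we place the worst-case constant of $\mathsf{select}_1$, and of $\mathsf{select}_0$ when $n=\Theta(m)$, only between $\frac14$ and $\frac38$. The extra space in our index is spent on long stretches that contain very few copies of the selected bit, and we do not know whether this is necessary. Second, for constant $\lambda$ the redundancy is $\Theta(n)$ by [9], but its exact dependence on $\lambda$ is not known.
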